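\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\Poi}{\mathrm{Poi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\title{Exact Community Recovery\\ in General Correlated Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

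\begin{document}
\maketitle

\begin{abstract}
We study community recovery from $K$ edge-correlated stochastic block models whose vertex correspondences are hidden. The threshold for exact recovery was known for two balanced communities. We determine it for any fixed number $q$ of communities, with arbitrary proportions and an arbitrary positive connectivity matrix. Our condition is necessary and sufficient, so it also decides the critical case. Below the threshold, we find the optimal exponent of the number of misclassified vertices, however slowly the degrees diverge. At logarithmic degree, we attain both limits in polynomial time whenever the subsampling probability satisfies $s^2>\zeta_q$, where $\zeta_q\le 1/(eq)$ is a tree-counting constant. This includes the regime in which exact graph matching is impossible, and it reaches below Otter's constant, which had been conjectured to be the barrier for efficient matching in this model.
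\end{abstract}

\section{Introduction}

A population is often observed through several networks, all of which carry information about the same communities. If the vertices are anonymized, this information can be pooled only to the extent that the networks can be aligned. Gaudio, R\'acz, and Sridhar~\cite{GRS} quantified this trade-off by finding the threshold for exact community recovery from two correlated block models with two balanced communities. R\'acz and Zhang~\cite{RZ} extended their theorem to any fixed number of graphs.

The paper~\cite{GRS} also asks for the threshold in general block models, for the optimal error rate below the threshold, and for an efficient algorithm. We answer the first two questions, and we answer the third when the correlation exceeds an explicit constant.

\subsection{Community recovery in correlated stochastic block models}

\textbf{The model.} Fix integers $q,K\ge2$, a probability vector $p\in(0,1)^q$, a symmetric matrix $Q\in(0,\infty)^{q\times q}$ with distinct rows, and $s\in(0,1)$. Write $r:=1-s$. Let $\rho=\rho_n$ satisfy $\rho\to\infty$ and $\rho=O(\log n)$. These assumptions are in force throughout, and the parameters are known.

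Each $v\in[n]$ receives an independent label $\sigma(v)\sim p$. Given the labels, the \emph{parent graph} $G$ contains each pair $\{u,v\}$ independently with probability $Q_{\sigma(u)\sigma(v)}\rho/n$. For each $k\in[K]$, independently, we retain every edge of $G$ with probability $s$ and rename the vertices by a uniform permutation $\pi_k$. The resulting graphs $G_1,\dots,G_K$ are observed. Renaming $G_1$ too is only for symmetry, and it does not change the problem studied in~\cite{GRS,RZ}.

\textbf{Community recovery.} An estimator $\wh\sigma$ assigns labels to the vertices of $G_1$. Its error is
\[
\err(\wh\sigma):=\min_{\iota}\,\bigl|\{v\in[n]:\wh\sigma(\pi_1(v))\ne\iota(\sigma(v))\}\bigr|,
\]
where $\iota$ ranges over the permutations of $[q]$. \emph{Exact recovery} means that $\p(\err(\wh\sigma)=0)\to1$.

\textbf{Two balanced communities.} Let $q=2$, $p=(1/2,1/2)$, $Q_{11}=Q_{22}=\alpha$, $Q_{12}=\beta$, and $\rho=\log n$. Put $\rT_c=(\alpha+\beta)/2$ and $\rD_+=(\sqrt\alpha-\sqrt\beta)^2/2$. By~\cite{GRS} for $K=2$ and~\cite{RZ} for general $K$, exact recovery is possible if
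\begin{equation}\label{eq:old}
(1-r^K)\rD_+>1\qquad\text{and}\qquad s(1-r^{K-1})\rT_c+sr^{K-1}\rD_+>1,
\end{equation}
and impossible if either inequality is strictly reversed. The estimators in these papers search over all matchings. Chai and R\'acz~\cite{CR} gave a polynomial-time algorithm under two further assumptions: that exact matching of two graphs is possible ($s^2\rT_c>1$), and that $s^2$ exceeds Otter's constant $0.338\ldots$

\subsection{Results}

For distinct $a,b\in[q]$ and $t\in[0,1]$, define $d_a:=\sum_cp_cQ_{ac}$ and
\[
\rT_{ab}(t):=td_a+(1-t)d_b,\qquad H_{ab}(t):=\sum_cp_cQ_{ac}^tQ_{bc}^{1-t},\qquad \rD_{ab}(t):=\rT_{ab}(t)-H_{ab}(t).
\]
The maximum of $\rD_{ab}$ is the Chernoff--Hellinger divergence of Abbe and Sandon~\cite{AS}. We first state the achievability result.

\begin{theorem}\label{thm:ach}
Let $\rho=\log n$. Suppose that for every $a\ne b$ there are $t,t'\in(0,1)$ such that
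\begin{equation}\label{eq:cond}
(1-r^K)\rD_{ab}(t)\ge1\qquad\text{and}\qquad s(1-r^{K-1})\rT_{ab}(t')+sr^{K-1}\rD_{ab}(t')\ge1.
\end{equation}
Then there is an estimator that achieves exact recovery.
\end{theorem}

The converse holds with no gap.

\begin{theorem}\label{thm:imp}
Let $\rho=\log n$. If the hypothesis of Theorem~\ref{thm:ach} fails, then every estimator satisfies $\limsup_{n}\p(\err(\wh\sigma)=0)<1$.
\end{theorem}

For two balanced communities the best choice is $t=t'=1/2$. We recover~\eqref{eq:old}, and we learn that exact recovery is also possible at equality. In general, one cannot simply substitute the connectivity threshold $\min_ad_a$ and the Chernoff--Hellinger divergence into~\eqref{eq:old}, because the two terms of the second condition must be optimized jointly. For $q=2$ and $d_1\ne d_2$, that substitution gives a strictly smaller value.

To state the error rate, define for $1\le m\le K$
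\begin{equation}\label{eq:I}
f^m_{ab}(t):=(1-r^m)\bigl(\rT_{ab}(t)-r^{K-m}H_{ab}(t)\bigr),\qquad I:=\min_{a\ne b}\ \min_{m\in\{1,K\}}\ \max_{t\in[0,1]}f^m_{ab}(t).
\end{equation}
The two conditions in~\eqref{eq:cond} read $f^K_{ab}(t)\ge1$ and $f^1_{ab}(t')\ge1$.

\begin{theorem}\label{thm:rate}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] There is an estimator with $\err(\wh\sigma)\le ne^{-(I-\eps)\rho}$ with high probability.
\item[(b)] If $\limsup_n I\rho/\log n<1$, then every estimator has $\err(\wh\sigma)\ge ne^{-(I+\eps)\rho}$ with high probability.
\end{enumerate}
\end{theorem}

For $G_1$ alone the optimal exponent is $s\min_{a\ne b}\max_t\rD_{ab}(t)$; see~\cite{YP,ZZ}. This is strictly less than $I$. Thus a second graph always lowers the order of the error, as conjectured in~\cite{GRS}.

We turn to computation. A \emph{shape} is a finite rooted tree whose non-root vertices are colored from $[q]$, taken up to isomorphism. Write $|\tau|$ for the number of edges of a shape $\tau$, and let $\zeta_q>0$ be the radius of convergence of $\Theta_q(z):=\sum_\tau z^{|\tau|}$. Then $\zeta_1$ is Otter's constant~\cite{Otter}. Decomposing at the root gives $\Theta_q(z)=\exp(\sum_{j\ge1}qz^j\Theta_q(z^j)/j)$, so $qz\le(\log\Theta_q(z))/\Theta_q(z)$ for $0<z<\zeta_q$. Hence
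\begin{equation}\label{eq:zeta}
\zeta_q\le\frac1{eq}\qquad\text{and}\qquad\Theta_q(\zeta_q)<\infty.
\end{equation}
Numerically, $\zeta_2\approx0.177$.

\begin{theorem}\label{thm:eff}
Let $\rho=\log n$ and $s^2>\zeta_q$. Then the estimators in Theorems~\ref{thm:ach} and~\ref{thm:rate}(a) can be taken to be randomized polynomial-time algorithms.
\end{theorem}

For two balanced communities, this removes the assumption $s^2\rT_c>1$ from~\cite{CR}, which was left open there, and lowers the required correlation from about $0.582$ to about $0.421$. The proof gives efficient almost exact graph matching for $s^2>\zeta_q$ (Proposition~\ref{prop:match}). This disproves the conjecture in~\cite{CR} that Otter's constant is the barrier for efficient matching in this model. For any fixed $s$, Theorem~\ref{thm:eff} applies once $q>1/(es^2)$.

\subsection{Overview of algorithms and proofs}

\paragraph{Where the exponent comes from.} Each vertex has $K$ copies. Two of them can be recognized as the same vertex only if they are connected through shared edges. Suppose that the copies in a set $S\ni1$ of $m$ graphs share no edge with the other copies. Then the label must be decided from these $m$ graphs alone. The exponent for this separation to occur and for the decision between $a$ and $b$ to fail is $\max_tf^m_{ab}(t)$. This quantity is log-concave in $m$, so only $m=1$ and $m=K$ matter.

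\paragraph{Refinement.} We give a polynomial-time procedure that turns any rough alignment and labeling into an optimal estimator. It tolerates a small constant fraction of adversarial errors. Repeated local updates confine the errors to a set of weak vertices, of which almost every vertex has few neighbors. We then link the copies of each vertex and take a likelihood vote. In the critical case a few votes are close, and these are repeated with links that use a single shared edge.

\paragraph{Efficient matching.} Each graph reveals almost all of its own labels, so we may compare \emph{labeled} neighborhoods. Labeled trees are more numerous than unlabeled ones, and this lowers the constant from $\zeta_1$ to $\zeta_q$. We start with a test of constant depth and amplify it over $O(\log\log n)$ further levels.

\paragraph{Impossibility.} We find vertices from different communities whose edges in the graphs of $S$ can be exchanged without changing either the likelihood or the observations.

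\subsection{Related work}

\textbf{Correlated block models.} The model is due to Onaran, Garg, and Erkip~\cite{OGE}, and its use for community recovery to R\'acz and Sridhar~\cite{RS}. Yang and Chung~\cite{YC} treat more communities by first matching the graphs exactly. Combining pairwise matchings transitively is an idea of~\cite{RZ} and of Ameen and Hajek~\cite{AH}. The role of vertices with no shared edges in the lower bound was identified in~\cite{GRS}. Our cleaning step combines common-neighbor counting~\cite{KL} with a sparsity argument in the spirit of \L uczak~\cite{Luczak}.

\textbf{Efficient graph matching.} For sparse Erd\H{o}s--R\'enyi graphs, matching above Otter's constant was achieved by counting trees~\cite{MWXY} and by local tree tests~\cite{GML,GMS}. Cheng, Wang, and Ying~\cite{CWY} recently made tree tests efficient at logarithmic degree. Section~\ref{sec:eff} adapts the Gaussian limit, the fourth-moment amplification, and the diagonalization of Ganassali, Massouli\'e, and Semerjian~\cite{GMS} to labeled trees. It also uses the disjoint-branch device of~\cite{GML}. Chen, Ding, Gong, and Li~\cite{CDGL} observed that community labels enlarge the family of usable trees. They went below Otter's constant for \emph{detecting} correlation with two communities at constant degree, and left matching open.

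\subsection{Discussion and future work}

We do not determine what polynomial-time algorithms can achieve when $s^2\le\zeta_q$. Proposition~\ref{prop:local} shows that in this range no test on labeled trees, of any depth, has nonvanishing power at vanishing level. So $\zeta_q$ is the exact limit of our method, but this is not a hardness result for general algorithms. Bounded degrees, and matrices $Q$ with zero entries, are not treated here.

\subsection{Notation}\label{sec:notation}

We abbreviate ``with probability $1-o(1)$'' to whp. The constant $C$ depends only on the fixed parameters and may change from line to line. Set $h:=\lceil\sqrt\rho\,\rceil$ and $V_c:=\sigma^{-1}(c)$. In all probability estimates we condition on a labeling with $\bigl||V_c|-p_cn\bigr|\le n^{2/3}$ for every $c$, which holds whp.

Except in Section~\ref{sec:imp}, the analysis identifies each vertex of $G_k$ with its parent vertex, so the true alignment is the identity. The neighborhood of $v$ in $G_k$ is $N_k(v)$. Otherwise, neighbors and distances refer to $G$. The \emph{pattern} of an edge of $G$ is the set of $k$ for which it is retained in $G_k$.

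Let $S\subseteq[K]$ with $|S|=m\ge1$. An edge is \emph{inner} if its pattern is a nonempty subset of $S$, and \emph{crossing} if its pattern meets both $S$ and $[K]\setminus S$. An edge of $G$ is inner or crossing with respective probabilities
\[
\kappa_m:=(1-r^m)r^{K-m},\qquad\chi_m:=(1-r^m)(1-r^{K-m}).
\]
Let $Y_S(v)$ be the number of crossing edges at $v$. Let $X_S(v)\in\mathbb N^q$ count the vertices of $\bigcup_{k\in S}N_k(v)$ in each community. Finally, define
\[
\Lambda^m_a(x):=\sum_cx_c\log Q_{ac}-(1-r^m)d_a\rho,\qquad Z_{S,b}(v):=\Lambda^m_b(X_S(v))-\Lambda^m_{\sigma(v)}(X_S(v)).
\]

\subsection{Organization}

Section~\ref{sec:alg} presents the refinement algorithm, Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:refine} analyzes the algorithm. Section~\ref{sec:init} supplies its input and proves Theorems~\ref{thm:ach} and~\ref{thm:rate}(a). Section~\ref{sec:eff} proves Theorem~\ref{thm:eff}. The lower bounds are proved in Section~\ref{sec:imp}.

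\section{The recovery algorithm}\label{sec:alg}

The input consists of the graphs, a labeling $\wh\sigma$ of $G_1$, and maps $\nu_k:V(G_k)\to V(G_1)$ for $k\ge2$, which need not be injective. Let $\nu_1$ be the identity. A \emph{copy} is a pair $(k,y)$ with $y\in V(G_k)$. Put $\wh N_k(y):=\nu_k(N_k(y))$.

Given $m$ copies from distinct graphs, let $\wh X\in\mathbb N^q$ count the vertices of each $\wh\sigma$-label in the union of their sets $\wh N_k(y)$. The \emph{vote} of these copies is the label $a$ that maximizes $\Lambda^m_a(\wh X)$. Its \emph{margin} is the gap to the second largest value. Ties are broken arbitrarily, and a set with two copies from the same graph votes arbitrarily.

\begin{algo}[Refinement]\label{alg}\leavevmode
\begin{enumerate}
\item \emph{Cleaning.} Repeat $\lceil\log_2n\rceil$ times, updating all vertices simultaneously. Replace $\wh\sigma(v)$ by the vote of the single copy $(1,v)$. For $k\ge2$, replace $\nu_k(y)$ by a vertex $v$ that maximizes $|\{x\in N_k(y):\nu_k(x)\in N_1(v)\}|$. After this step, $\wh\sigma$ and the maps stay fixed.
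\item \emph{Linking.} For each $k<l$, choose a maximal matching among the pairs of copies $(k,y),(l,z)$ with $|\wh N_k(y)\cap\wh N_l(z)|\ge5h$. Call its edges \emph{links}. A component of the graph of links is \emph{settled} if it has exactly one copy from each graph. Copies in other components are \emph{unsettled}.
\item \emph{Voting.} For each $v\in V(G_1)$, take the vote of the component of $(1,v)$. Output it if its margin is at least $\rho^{2/3}$.
\item \emph{Close votes.} Add a link between any two unsettled copies, from different graphs, that have neighbors (in their own graphs) lying in the same settled component. For each remaining $v$, output the vote of the new component of $(1,v)$.
\end{enumerate}
\end{algo}

The algorithm runs in polynomial time. A \emph{symmetry} is a permutation of $[q]$ that preserves $p$ and $Q$. An input is \emph{$\eta$-accurate} if each $\nu_k$ is wrong on at most $\eta n$ vertices and, for some symmetry $\iota$, the labeling $\wh\sigma$ differs from $\iota\circ\sigma$ on at most $\eta n$ vertices.

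\begin{theorem}\label{thm:refine}
There is a constant $\eta>0$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\eps>0$, whp Algorithm~\ref{alg} has error at most $ne^{-(I-\eps)\rho}$ on every $\eta$-accurate input.
\item[(b)] Under the hypotheses of Theorem~\ref{thm:ach}, whp it has error zero on every $\eta$-accurate input.
\end{enumerate}
\end{theorem}

Up to the breaking of ties, the algorithm commutes with symmetries. We may therefore take $\iota$ to be the identity in the proof.

\section{Preliminary results}\label{sec:prelim}

\subsection{The exponent}

Since the rows of $Q$ are distinct, $H_{ab}$ is strictly convex. So $f^m_{ab}$ is strictly concave in $t$, and $\rD_{ab}>0$ on $(0,1)$. Note also that
\begin{equation}\label{eq:ends}
f^m_{ab}(1)=\chi_md_a,\qquad f^m_{ab}(0)=\chi_md_b,\qquad f^m_{ab}(t)=f^m_{ba}(1-t).
\end{equation}

\begin{lemma}\label{lem:concave}
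For all $m\in[K]$ and $a\ne b$, we have $\max_tf^m_{ab}(t)\ge I$. Under the hypothesis of Theorem~\ref{thm:ach}, for all such $m,a,b$ there is $t\in(0,1)$ with $f^m_{ab}(t)\ge1$.
\end{lemma}

\begin{proof}
Treat $m\in[1,K]$ as a real variable. The function $r^{K-m}H_{ab}(t)$ is a sum of exponentials of affine functions of $(m,t)$, so it is jointly convex. Hence $\max_t(\rT_{ab}(t)-r^{K-m}H_{ab}(t))$ is concave in $m$. It is also positive. Since $\log(1-r^m)$ is strictly concave, so is $\log\max_tf^m_{ab}(t)$. Its value at any $1<m<K$ therefore strictly exceeds the smaller of its values at $1$ and $K$. Both claims follow, the second by continuity in $t$.
\end{proof}

\subsection{The profile of a vertex}

For $U\ni v$, the \emph{profile of $v$ outside $U$} records, for each pattern $R$ and community $c$, the number of edges of pattern $R$ from $v$ to $V_c\setminus U$. In the \emph{Poisson model}, these counts are independent Poisson variables with means $\rho p_cQ_{\sigma(v)c}s^{|R|}r^{K-|R|}$.

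\begin{lemma}\label{lem:poisson}
Uniformly over $|U|\le n/\rho^2$, each value of the profile with total count at most $\rho^{3/2}$ has $1+o(1)$ times its probability in the Poisson model. The total count exceeds $\rho^{3/2}$ with probability at most $e^{-\rho^{3/2}}$ for large $n$.
\end{lemma}

\begin{proof}
The counts into $V_c\setminus U$ are multinomial with $p_cn(1+O(\rho^{-2}))$ trials. At a value with total count $j$, the ratio of the multinomial to the Poisson probability is $\exp\bigl(O((j+\rho)\rho^{-2}+(j+\rho)^2/n)\bigr)$. For the tail, the probability of at least $j$ edges is at most $(C\rho/j)^j$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\sigma(v)=a\ne b$ and $|S|=m$. Compute $Y=Y_S(v)$ and $Z=Z_{S,b}(v)$ from the profile of $v$ outside a set of size at most $n/\rho^2$. For $t\in[0,1]$, $y\ge0$, and $z\in\mathbb R$,
\begin{equation}\label{eq:tail}
\p(Y\le y,\ Z\ge z)\le C\rho^ye^{-(1-t)z-\rho f^m_{ab}(t)}+e^{-\rho^{3/2}}.
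\end{equation}
Moreover, for fixed $t<1$,
\begin{equation}\label{eq:sharp}
\p(Y=0,\ Z\ge0)\le O\bigl(\rho^{-1/2}e^{-\rho f^m_{ab}(t)}\bigr)+e^{-\rho^{3/2}}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poisson} we may work in the Poisson model. The numbers of inner and crossing edges to $V_c$ are independent, with means $\kappa_m\rho p_cQ_{ac}$ and $\chi_m\rho p_cQ_{ac}$. Since $\kappa_m+\chi_m=1-r^m$, for $\theta\in[0,1]$ we get
\begin{align*}
\rho^{-1}\log\E\bigl[\theta^Ye^{(1-t)Z}\bigr]&=(1-r^m)\bigl((1-t)(d_a-d_b)-d_a\bigr)+(\kappa_m+\theta\chi_m)H_{ab}(t)\\
&=-f^m_{ab}(t)+\theta\chi_mH_{ab}(t).
\end{align*}
Markov's inequality with $\theta=1/\rho$ gives~\eqref{eq:tail}.

Now take $\theta=0$ and tilt the measure by $\mathbf 1(Y=0)e^{(1-t)Z}$. This gives
\[
\p(Y=0,\ Z\ge0)=e^{-\rho f^m_{ab}(t)}\,\widetilde\E\bigl[e^{-(1-t)Z}\mathbf 1(Z\ge0)\bigr].
\]
Under the tilted measure, the coordinates of $X_S(v)$ are independent Poisson variables with means of order $\rho$. At least one has a nonzero coefficient in $Z$. So $Z$ lies in any unit interval with probability $O(\rho^{-1/2})$. Summing over the intervals $[j,j+1)$, $j\ge0$, gives~\eqref{eq:sharp}.
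\end{proof}

\subsection{Weak vertices and sparse sets}

\begin{definition}
A vertex $v$ is \emph{$\delta$-weak} if $|N_k(v)\cap N_l(v)|<\delta\rho$ for some $k\ne l$, or if $Z_{\{k\},b}(v)>-\delta\rho$ for some $k$ and some $b\ne\sigma(v)$.
\end{definition}

In the Poisson model with $\sigma(v)=a$, these quantities have means $s^2d_a\rho$ and
\[
-s\rho\sum_cp_c\bigl(Q_{ac}\log(Q_{ac}/Q_{bc})-Q_{ac}+Q_{bc}\bigr)<0.
\]
By Chernoff bounds and Lemma~\ref{lem:poisson}, we can fix constants $\delta,c_0>0$ such that the profile of a vertex outside any set of size $O(h)$ is $2\delta$-weak with probability at most $e^{-c_0\rho}$.

Let $B$ be the set of $\delta$-weak vertices. Let $B^+$ be the set of vertices with at least $h$ neighbors in $B$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If $|U|=O(h)$ and $u\in U\cap B$, then the profile of $u$ outside $U$ is $2\delta$-weak. The profiles outside $U$ of the vertices of $U$ are independent of each other and of the edges within $U$.
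\end{itemize}

\begin{lemma}\label{lem:typical}
There is $\eta_0>0$ such that, for any fixed $\gamma\in(0,1)$, the following hold whp.
\begin{enumerate}
\item[(i)] Any two vertices have at most two common neighbors.
\item[(ii)] Every set $U$ meets at most $C\rho|U|+n$ edges.
\item[(iii)] For $j\in\{h,\gamma\rho/2\}$ and every $U$ with $|U|\le\eta_0n(j/\rho)^2$, at most $|U|/2$ vertices have $j$ or more neighbors in $U$.
\item[(iv)] $|B|\le ne^{-c_0\rho/2}$ and $|B^+|\le ne^{-c_0\rho^{3/2}/3}$. In particular, $B^+=\emptyset$ if $\rho=\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the expected number of copies of the complete bipartite graph with parts of sizes $2$ and $3$ is at most $n^5(C\rho/n)^6=o(1)$. For (ii), note that $\E\sum_v(\deg_Gv-C\rho)_+=o(n)$ when $C$ is large.

If (iii) fails, add $\lceil|U|/2\rceil$ of the offending vertices to $U$. The resulting set has some size $u\le2|U|$ and spans at least $ju/8$ edges. Since $u\le2\eta_0n(j/\rho)^2$, we have $u\rho/(jn)\le\sqrt{2\eta_0u/n}$. For small $\eta_0$, we also have $u\le n/2$, and the probability that such a set exists is at most
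\[
\sum_u\Bigl(\frac{en}u\Bigr)^u\Bigl(\frac{Cu\rho}{jn}\Bigr)^{ju/8}\le\sum_u\bigl(e(u/n)^{j/16-1}\bigr)^u\le\sum_{u\ge1}\bigl(e\,2^{1-j/16}\bigr)^u=o(1).
\]

For (iv), we have $\p(v\in B)\le e^{-c_0\rho}$. Applying $(*)$ to $v$ together with $h$ of its neighbors gives $\p(v\in B^+)\le n^h(C\rho/n)^he^{-c_0\rho h}$. Markov's inequality finishes the proof.
\end{proof}

\section{Analysis of the refinement (Algorithm~\ref{alg})}\label{sec:refine}

Fix $\gamma\in(0,\delta/3)$ with $2\gamma\max_{a,b,c}|\log(Q_{ac}/Q_{bc})|<\delta$, and set $\eta:=\eta_0\gamma^2/4$. We work on the event of Lemma~\ref{lem:typical}, with $n$ large and an $\eta$-accurate input. The next two lemmas are deterministic on this event.

\subsection{Cleaning and linking}

\begin{lemma}\label{lem:clean}
After Step~1, each of $\wh\sigma,\nu_2,\dots,\nu_K$ is wrong on at most $2|B^+|$ vertices outside $B$. The same holds if the label updates are run on any $G_k$ in place of $G_1$.
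\end{lemma}

\begin{proof}
Consider one of these functions, and let $E$ and $E'$ be its error sets before and after one round. Suppose that $v\notin B$ has at most $\gamma\rho$ neighbors in $E$. We claim that $v\notin E'$. For a map $\nu_k$, the correct vertex scores at least $(\delta-\gamma)\rho$, while any other scores at most $2+\gamma\rho$ by Lemma~\ref{lem:typical}(i). For the labeling, the wrong labels change each $Z_{\{1\},b}(v)\le-\delta\rho$ by less than $\delta\rho$. This proves the claim.

Consequently, a vertex of $E'\setminus B$ either lies in $B^+$ or has at least $\gamma\rho/2$ neighbors in $E\setminus B$. As long as $|E\setminus B|\le\eta n$, Lemma~\ref{lem:typical}(iii) gives
\[
|E'\setminus B|\le|B^+|+\tfrac12|E\setminus B|.
\]
Since $|B^+|=o(n)$, the bound $\eta n$ persists from round to round. After $\lceil\log_2n\rceil$ rounds, fewer than $2|B^+|+1$ errors remain outside $B$.
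\end{proof}

From now on, $E$ is the union of the $K$ error sets after Step~1, so $|E\setminus B|\le2K|B^+|$.

\begin{lemma}\label{lem:link}
There is a set $F'$ with $|F'|\le C|B^+|$ such that every $v\notin F'$ has the following properties after Step~2.
\begin{enumerate}
\item[(i)] The component of $(1,v)$ is $S\times\{v\}$ for some $S\ni1$ with $Y_S(v)\le7K^2h$.
\item[(ii)] The count vector of this component satisfies $\|\wh X-X_S(v)\|_1=O(h)$.
\item[(iii)] Copies of $v$ are linked only to copies of $v$. If $v\notin B$, they form a settled component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices with at least $2h$ neighbors in $E$. Each of them lies in $B^+$ or has at least $h$ neighbors in $E\setminus B$. So $|F|\le(K+1)|B^+|$ by Lemma~\ref{lem:typical}(iii) and~(iv). Let $F'$ consist of $F$ and all vertices with a copy linked to a copy of a vertex of $F$. The links between two given graphs form a matching, so $|F'|\le K^2|F|$.

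For $y\notin F$, each of $\wh N_k(y)\setminus N_k(y)$ and $N_k(y)\setminus\wh N_k(y)$ has fewer than $2h$ elements. Thus distinct $y,z\notin F$ satisfy $|\wh N_k(y)\cap\wh N_l(z)|\le2+2(2h-1)<5h$. It follows that copies of $v\notin F'$ are linked only to copies of $v$.

If $|N_k(v)\cap N_l(v)|\ge7h$, then $|\wh N_k(v)\cap\wh N_l(v)|\ge5h$, because common neighbors outside $E$ are mapped correctly. By maximality of the matching, $(k,v)$ and $(l,v)$ are then linked. This proves (i) and (iii). Finally, (ii) holds because $v$ has fewer than $2h$ neighbors in $E$.
\end{proof}

\subsection{The error rate}

Call $v$ \emph{delicate} if $Y_S(v)\le7K^2h$ and $Z_{S,b}(v)\ge-2\rho^{2/3}$ for some $S\ni1$ and $b\ne\sigma(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:refine}(a)]
By Lemma~\ref{lem:link}, a vertex outside $F'$ that is not delicate receives the correct label in Step~3, with margin at least $\rho^{2/3}$. By~\eqref{eq:tail} and Lemma~\ref{lem:concave}, a vertex is delicate with probability at most $e^{-(I-o(1))\rho}$. The claim follows from Markov's inequality and the bound $|F'|\le Cne^{-c_0\rho^{3/2}/3}$.
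\end{proof}

\subsection{Exact recovery, including the critical case}

\begin{proof}[Proof of Theorem~\ref{thm:refine}(b)]
Now $\rho=\log n$, so $B^+=F'=\emptyset$ and $E\subseteq B$. For each $m,a,b$, fix $t\in(0,1)$ with $f^m_{ab}(t)\ge1$, using Lemma~\ref{lem:concave}.

\emph{Step~3 makes no mistake.} A wrong output at $v$ forces $Y_S(v)\le7K^2h$ and $Z_{S,b}(v)\ge\rho^{2/3}-O(h)$ for some $S$ and $b$. By~\eqref{eq:tail}, this has probability at most
\[
n^{-1}\exp\bigl(O(h\log\rho)-(1-t)\rho^{2/3}\bigr)+e^{-\rho^{3/2}}=o(1/n).
\]

\emph{No delicate vertex has another vertex of $B$ within distance two.} Consider a path of length one or two from $v$ to $u\ne v$, with vertex set $U$. If $v$ is delicate, then its profile outside $U$ satisfies the same inequalities with $-3\rho^{2/3}$ in place of $-2\rho^{2/3}$. By~\eqref{eq:tail}, this has probability at most $n^{-1+o(1)}$. By $(*)$, the expected number of such paths with $v$ delicate and $u\in B$ is at most
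\[
n\cdot C\rho^2\cdot n^{-1+o(1)}\cdot n^{-c_0}=o(1).
\]

\emph{Step~4 makes no mistake.} Suppose that $v$ reaches Step~4. Then $v$ is delicate, so we may assume that no other vertex of $B$ is within distance two of $v$. All neighbors of $v$ are then settled and lie outside $E$. A new link from $(k,v)$ to $(l,z)$ requires $z$ to be unsettled, hence in $B$, and within distance two of $v$. Hence $z=v$. Conversely, if $v$ is unsettled and $N_k(v)\cap N_l(v)\ne\emptyset$, then $(k,v)$ and $(l,v)$ become linked.

Whether or not $v$ is settled, the new component of $(1,v)$ is therefore $S\times\{v\}$ for some $S$ with $Y_S(v)=0$. Its count vector is exactly $X_S(v)$. A wrong vote thus forces $Y_S(v)=0$ and $Z_{S,b}(v)\ge0$ for some $S$ and $b$. By~\eqref{eq:sharp}, the probability that this happens for some $v$ is $O((\log n)^{-1/2})$.
\end{proof}

\section{Finding an accurate input}\label{sec:init}

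We use one result on single graphs. Abbe and Sandon~\cite[Corollary~2 of the arXiv version]{AS} prove the following for fixed $p$ and $Q$ with distinct rows. For every sufficiently large constant $L$, a polynomial-time algorithm recovers the labels in the block model with edge probabilities $LQ_{ab}/n$, up to a permutation of $[q]$, on all but a fraction $e^{-\Omega(L)}$ of the vertices whp.

\begin{lemma}\label{lem:labels}
For every fixed $\eta>0$, one can compute from $G_k$ in polynomial time a labeling that whp differs from $\iota\circ\sigma$ on at most $\eta n$ vertices, for some symmetry $\iota$.
\end{lemma}

\begin{proof}
Keep each edge of $G_k$ with probability $L/(s\rho)$ and apply the result above. This leaves an error fraction $\eta'\le\eta$, which can be made as small as we like. By Lemma~\ref{lem:typical}(ii) and concentration, the proportions of the estimated communities and their edge densities in $G_k$, divided by $s\rho/n$, are within $O(\eta')+o(1)$ of a permuted version of $(p,Q)$. Rename the estimated communities so that these statistics are as close as possible to $(p,Q)$. There are finitely many permutations, so for small $\eta'$ the remaining permutation is a symmetry.
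\end{proof}

For a bijection $\nu:V(G_k)\to V(G_1)$, let $\ov(\nu)$ be the number of edges of $G_k$ that $\nu$ maps to edges of $G_1$.

\begin{lemma}\label{lem:overlap}
Whp, every bijection $\nu$, with $M$ errors say, satisfies
\[
\tfrac12\delta\rho\,(M-|B|)-7n\le\ov(\mathrm{id})-\ov(\nu)\le C\rho M+n.
\]
Hence, if a list of bijections contains one with $o(n)$ errors, then a member of largest overlap has $o(n)$ errors.
\end{lemma}

\begin{proof}
The upper bound is Lemma~\ref{lem:typical}(ii). For the lower bound, at least $\delta\rho(M-|B|)/2$ common edges of $G_1$ and $G_k$ meet the error set of $\nu$. It suffices to show that at most $7n$ edges meeting this set are counted by $\ov(\nu)$.

At most $n/2$ edges have their two endpoints exchanged by $\nu$. Every other such edge $e$ has $\nu(e)\ne e$, with both $e$ and $\nu(e)$ in $G$. Among $6n$ of these edges we can greedily choose $2n$ for which the sets $\{e,\nu(e)\}$ are disjoint. For a fixed $\nu$, this has probability at most
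\[
\binom{n^2}{2n}(C\rho/n)^{4n}\le(C\rho^2/n)^{2n}=o(1/n!).
\]
A union bound over $\nu$ gives the inequality. The last claim follows because $|B|=o(n)$ and $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ach} and~\ref{thm:rate}(a)]
Take $\wh\sigma$ from Lemma~\ref{lem:labels}, and let $\nu_k$ maximize the overlap among all bijections. This input is $\eta$-accurate whp, so Theorem~\ref{thm:refine} applies.
\end{proof}

\section{Matching in polynomial time}\label{sec:eff}

In this section $\rho=\log n$. Theorem~\ref{thm:eff} follows at once from Theorem~\ref{thm:refine}, Lemma~\ref{lem:labels}, and the next result.

\begin{proposition}\label{prop:match}
If $s^2>\zeta_q$, then a randomized polynomial-time algorithm finds a bijection $V(G_k)\to V(G_1)$ that has $o(n)$ errors whp.
\end{proposition}

Consider the Galton--Watson tree in which a vertex of label $a$ has independent $\Poi(\rho p_bQ_{ab})$ numbers of children of each label $b$. Subsample its edges twice, independently and with probability $s$. Let $\cT,\cT'$ be the two components of the root, viewed as labeled rooted trees up to isomorphism. For root label $a$, let $\bP_a$ be their joint law and $\bQ_a$ the product of their marginals.

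Put $\lambda_{ab}:=s\rho p_bQ_{ab}$. Under $\bP_a$, the root has $\Poi(s\lambda_{ab})$ common children of label $b$, each carrying a pair of subtrees with law $\bP_b$. In each tree it has a further $\Poi(r\lambda_{ab})$ children of label $b$, carrying independent subtrees.

\subsection{A test of constant depth}

\begin{lemma}\label{lem:base}
Let $s^2>\zeta_q$ and $\eps>0$. There are a constant $\Delta_0$ and a polynomial-time test $\psi_0$, depending on the first $\Delta_0$ generations of the two trees, such that $\bP_1(\psi_0=1)\ge1/2$ and $\bQ_1(\psi_0=1)\le\eps$ for large $n$.
\end{lemma}

\begin{proof}
For a shape $\tau$ and a tree $\cT$ with root label $a$, define recursively
\[
\phi_\tau(\cT):=\prod_{(b,\tau')}\mathrm{He}_{n_\tau(b,\tau')}\bigl(\xi_{b,\tau'}(\cT)\bigr),\qquad
\xi_{b,\tau}(\cT):=\lambda_{ab}^{-1/2}\Bigl(\sum_x\phi_\tau(\cT_x)-\lambda_{ab}\E_b\phi_\tau\Bigr).
\]
Here $\mathrm{He}_j$ are the orthonormal Hermite polynomials, and $n_\tau(b,\tau')$ is the number of children of the root of $\tau$ that have color $b$ and carry the shape $\tau'$. The sum runs over the children $x$ of label $b$ of the root of $\cT$, with subtrees $\cT_x$. The symbol $\E_b$ denotes expectation for root label $b$. The one-vertex shape has $\phi=1$.

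We claim that, for fixed shapes and every root label, all moments of $\phi_\tau$ stay bounded and
\begin{equation}\label{eq:orth}
\E[\phi_\tau(\cT)\phi_{\tau'}(\cT)]\to\mathbf 1(\tau=\tau'),\qquad\E_{\bP}[\phi_\tau(\cT)\phi_{\tau'}(\cT')]\to s^{|\tau|}\mathbf 1(\tau=\tau').
\end{equation}
This is trivial at depth zero. Assume it up to some depth, and consider finitely many variables $\xi_{b,\tau}(\cT),\xi_{b,\tau}(\cT')$ indexed by shapes of at most that depth. They are centered compound Poisson sums. Their joint cumulants of order $j\ge3$ are $O(\rho^{1-j/2})$, and their covariances are given by~\eqref{eq:orth}, with an extra factor $s$ across the two trees. So their joint moments converge to those of standard Gaussian pairs that are independent over $(b,\tau)$ and have correlations $s^{|\tau|+1}$.

For standard Gaussians $g,g'$ with correlation $\theta$, we have $\E[\mathrm{He}_i(g)\mathrm{He}_j(g')]=\theta^j\mathbf 1(i=j)$. Since $|\tau|=\sum_{(b,\tau')}n_\tau(b,\tau')(|\tau'|+1)$, the claim follows for the next depth. The same cumulant recursion expresses each $\E_b\phi_\tau$ as an explicit polynomial in $\rho^{-1/2}$, so the statistics can be computed in polynomial time.

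Because $s^2>\zeta_q$, we can choose a finite set of shapes for which $V:=\sum_\tau s^{2|\tau|+2}$ is as large as we wish. Sum over this set to form
\[
W:=\sum_\tau s^{|\tau|+1}\xi_{1,\tau}(\cT)\,\xi_{1,\tau}(\cT').
\]
Under $\bQ_1$, it has mean $0$ and variance $V+o(1)$. Under $\bP_1$, it has mean $V+o(1)$ and variance at most $2V+o(1)$. By Chebyshev's inequality, $\psi_0:=\mathbf 1(W\ge V/2)$ works for large $V$.
\end{proof}

\subsection{Amplification}

We now use only trees with root label $1$, and we write $\lambda:=\lambda_{11}$. To center the next statistic without computing expectations, we add simulated children with negative signs.

An \emph{object of level $0$} is a tree of depth $\Delta_0$. The \emph{object of level $j+1$} built from a tree is a signed collection of objects of level $j$. With sign $+1$, it contains the objects built from the subtrees at the root's children of label $1$. With sign $-1$, it contains $\Poi(\lambda)$ objects built from freshly simulated trees distributed as $\cT$. All simulations are independent. For two objects of level $j+1$, define
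\[
W_j:=\sum_{x,y}\mathrm{sgn}(x)\,\mathrm{sgn}(y)\,\psi_j(x,y),\qquad\psi_{j+1}:=\mathbf 1(W_j\ge s\lambda/4),
\]
where $x$ and $y$ range over the two collections. The laws $\bP_1$ and $\bQ_1$ now include the simulations.

\begin{lemma}\label{lem:amplify}
If $\eps$ is a small enough constant and $n$ is large, then $\bP_1(\psi_j=1)\ge1/2$ and $\bQ_1(\psi_j=1)\le2^{-j}\eps$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We induct on $j$. Let $\mu$ be the law of an object of level $j$. Put $\beta(x):=\int\psi_j(x,y)\mu(dy)$ and $\beta:=\int\beta(x)\mu(dx)\le2^{-j}\eps$.

Under $\bQ_1$, condition on the second collection and let $g(x):=\sum_y\mathrm{sgn}(y)\psi_j(x,y)$. The odd conditional cumulants of $W_j$ vanish, and those of even order $i$ equal $2\lambda\int g^i\,d\mu$. Hence
\[
\E W_j^4=12\lambda^2\,\E\Bigl(\int g^2d\mu\Bigr)^2+2\lambda\,\E\int g^4d\mu.
\]
Each $g(x)$ is a difference of two independent $\Poi(\lambda\beta(x))$ variables, so $\E g(x)^4=12\lambda^2\beta(x)^2+2\lambda\beta(x)$. The inequalities of Minkowski and Jensen give
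\[
\Bigl(\E\Bigl(\int g^2d\mu\Bigr)^2\Bigr)^{1/2}\le\int\bigl(\E g(x)^4\bigr)^{1/2}\mu(dx)\le\sqrt{12}\,\lambda\beta+\sqrt{2\lambda\beta}.
\]
Therefore $\E W_j^4\le C(\lambda^4\beta^2+\lambda^3\beta)$, and $\bQ_1(\psi_{j+1}=1)\le C(\beta^2+\beta/\lambda)\le\beta/2$.

Under $\bP_1$, view both collections as a single Poisson process, in which a common child is one point carrying two objects. The terms of $W_j$ in which $x$ and $y$ come from the same point sum to a Poisson variable with mean at least $s\lambda/2$. This sum is below $3s\lambda/8$ with probability $O(1/\lambda)$.

The other terms form a sum over ordered pairs of distinct points. Its kernel integrates to zero in each variable, because on each side the positive and the negative objects both have intensity $\lambda\mu$. By the Mecke formula, the second moment of this sum is at most twice the squared $L^2$ norm of the kernel, that is, $2(2\lambda)^2\beta$. So the sum exceeds $s\lambda/8$ in absolute value with probability at most $512\beta/s^2$. Thus $\bP_1(\psi_{j+1}=1)\ge1/2$.
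\end{proof}

\subsection{From trees to graphs}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
Set $J:=\lceil3\log_2\rho\rceil$, $\Delta:=\Delta_0+J$, and $\ell:=\lceil\rho/\sqrt{\log\rho}\,\rceil$. Then $\bQ_1(\psi_J=1)\le\rho^{-3}$.

\emph{The algorithm.} Apply Lemma~\ref{lem:labels}, followed by the label updates of Step~1, to $G_1$ and $G_k$ separately. By Lemma~\ref{lem:clean}, whp both labelings are correct outside $B$ after suitable permutations of $[q]$. We run the procedure below for all $(q!)^2$ pairs of permutations and keep the bijection of largest overlap. By Lemma~\ref{lem:overlap}, it suffices to analyze the correct pair.

In each of the two graphs, consider every ordered pair $(u,x)$ of adjacent vertices with $x$ labeled $1$. Take the ball of radius $\Delta$ about $x$ in that graph with $u$ deleted. If the ball is a tree, build an object of level $J$ from it, using fresh randomness. Call $u\in V(G_1)$ and $v\in V(G_k)$ \emph{compatible} if there are distinct $x_1,\dots,x_\ell\in N_1(u)$ and distinct $y_1,\dots,y_\ell\in N_k(v)$ such that the objects of $(u,x_i)$ and $(v,y_i)$ pass $\psi_J$ for every $i$. Choose a maximal matching of compatible pairs, and extend it arbitrarily to a bijection.

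Whp all degrees are $O(\rho)$, so balls of radius $O(\Delta)$ have $\rho^{O(\Delta)}=n^{o(1)}$ vertices. The objects then have expected size $n^{o(1)}$, and we abort if their total size exceeds $n^2$. A test takes time polynomial in the sizes of its two objects, and compatibility is a bipartite matching problem. So the running time is polynomial.

\emph{Comparison with trees.} Fix some root vertices, and delete at most two other vertices from $G$. Fix a forest with labels and edge patterns and at most $n^{1/4}$ vertices. The probability that the balls of a given radius about the roots are disjoint trees forming this forest is at most $1+o(1)$ times its probability for independent Galton--Watson trees. Indeed, in a breadth-first exploration, each vertex draws its children from $p_cn+O(n^{2/3})$ unexplored vertices of each community $c$. For a vertex with $j$ children, the ratio of the multinomial to the Poisson probability is $\exp(O((\rho+j)n^{-1/3}))$. The product of these ratios is $1+o(1)$.

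Call a vertex \emph{tree-like} if its ball of radius $3\Delta+3$ in $G$ is a tree. The expected number of cycles of length $O(\Delta)$ is $n^{o(1)}$, so whp all but $n^{o(1)}$ vertices are tree-like. For the next two paragraphs, suppose that the procedure uses the true labels.

\emph{True pairs.} Under $\bP_a$, the number of common children of label $1$ whose objects pass $\psi_J$ is Poisson with mean at least $s\lambda_{a1}/2$. Since $\ell=o(\rho)$, the comparison shows that each vertex is compatible with itself with probability $1-o(1)$. So whp all but $o(n)$ vertices are.

\emph{False pairs.} Let $u\ne v$ be tree-like and compatible. If their distance exceeds $2\Delta+2$, then their balls of radius $\Delta+1$ are disjoint. Otherwise both balls lie in the tree about $u$, and we discard the at most two pairs $(x_i,y_i)$ in which $x_i$ or $y_i$ is on the path from $u$ to $v$.

In either case, $\ell-2$ pairs remain whose balls of radius $\Delta$ in $G-\{u,v\}$ are disjoint trees, of total size $n^{o(1)}$, and which all pass the test. The edges at $u$ and $v$ are independent of $G-\{u,v\}$. By the comparison and a union bound over the $x_i$ and $y_i$, such a configuration has probability at most
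\[
n^{2(\ell-2)}\,(C\rho/n)^{2(\ell-2)}\cdot2\rho^{-3(\ell-2)}=2(C^2/\rho)^{\ell-2}=n^{-\omega(1)}.
\]
So whp no two distinct tree-like vertices are compatible.

\emph{Estimated labels.} Call a vertex \emph{good} if it is tree-like and has no vertex of $B$ within distance $\Delta+1$. All but $n^{1-c_0/2+o(1)}+n^{o(1)}$ vertices are good. With the same random bits, compatibility of two good vertices is the same for the estimated labels as for the true ones. By maximality, a good vertex that is compatible with itself is matched correctly, unless one of its two copies is matched to a vertex that is not good. This leaves $o(n)$ errors.
\end{proof}

\subsection{Tree tests fail below the constant}

The next result is not needed for the theorems. It extends the converse of~\cite{GMS} to labeled trees.

\begin{proposition}\label{prop:local}
Let $s^2\le\zeta_q$. Every event $\mathcal A$ that depends on finitely many generations satisfies $\bP_a(\mathcal A)^2\le\Theta_q(\zeta_q)\,\bQ_a(\mathcal A)$.
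\end{proposition}

\begin{proof}
Let $\mu_{a,j}$ be the law of $\cT$ up to depth $j$. Define a self-adjoint contraction $A_{a,j}$ on $L^2(\mu_{a,j})$ by $\langle f,A_{a,j}g\rangle=\E_{\bP_a}[f(\cT)g(\cT')]$. A tree of depth $j+1$ is a Poisson process of subtrees with intensity $\mu:=\bigoplus_b\lambda_{ab}\mu_{b,j}$. For bounded $f$, put $e_f:=e^{-\int f\,d\mu}\prod_x(1+f(x))$, where $x$ runs over these subtrees. The Poisson generating functional gives
\[
\langle e_f,e_g\rangle=\exp\langle f,g\rangle_\mu,\qquad\langle e_f,A_{a,j+1}e_g\rangle=\exp\Bigl\langle f,\,s\bigoplus_bA_{b,j}\,g\Bigr\rangle_\mu.
\]
The map $e_f\mapsto(f^{\otimes i}/\sqrt{i!})_{i\ge0}$ extends to a unitary map from $L^2(\mu_{a,j+1})$ onto the symmetric Fock space over $L^2(\mu)$; see~\cite[Chapter~18]{LP}. Thus $A_{a,j+1}$ acts as the direct sum of the symmetric tensor powers of $s\bigoplus_bA_{b,j}$.

By induction, $A_{a,j}$ has an orthonormal eigenbasis indexed by the shapes $\tau$ of depth at most $j$, with eigenvalues $s^{|\tau|}$. Its squared Hilbert--Schmidt norm equals $\E_{\bQ_a}[(d\bP_a/d\bQ_a)^2]$ at depth $j$, and is at most $\Theta_q(s^2)$. Now apply the Cauchy--Schwarz inequality and~\eqref{eq:zeta}.
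\end{proof}

\section{Impossibility results}\label{sec:imp}

Fix $a\ne b$ and $m\in\{1,K\}$. Let $S=[m]$, and abbreviate $f=f^m_{ab}$, $\kappa=\kappa_m$, $\chi=\chi_m$, and $\Lambda_a=\Lambda^m_a$. In this section we keep track of the names $\pi_k(v)$.

\subsection{Exchangeable vertices}

We first make a small change to the model. Ignore the edges with empty pattern, and call an edge \emph{outer} if its pattern is not contained in $S$. Generate the inner and the outer edges as two \emph{independent} layers, each with its original law. A pair of vertices that occurs in both layers receives the union of its two patterns.

For each pair, this changes the probability of each pattern by $O(\rho^2/n^2)$, while every pattern has original probability at least of order $\rho/n$. The $\chi^2$ divergence per pair is thus $O(\rho^3/n^3)$, and the total Kullback--Leibler divergence is $O(\rho^3/n)$. By Pinsker's inequality the two models are at total variation distance $o(1)$. We work in the new one.

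If $m=1$, let $U$ be the set of vertices with no outer edge whose pattern contains $1$. If $m=K$, there are no outer edges, and we let $U$ be a fixed set with $\lfloor p_cn/(2\rho^2)\rfloor$ vertices from each $V_c$. In both cases $U$ is independent of the inner layer. Write $U_c:=U\cap V_c$. For $m=1$, the events $\{v\in U\}$ for two vertices have only one pair in common, so
\begin{equation}\label{eq:U}
\E|U_c|=(1+o(1))p_cne^{-\chi d_c\rho},\qquad\E|U_c|^2\le\E|U_c|+(1+o(1))(\E|U_c|)^2.
\end{equation}
In particular, $|U|\le n/\rho^2$ whp in both cases.

For $v\in U$, let $x(v)\in\mathbb N^q$ count the inner edges from $v$ to each set $V_c\setminus U$. Let $U^\circ$ be the set of vertices of $U$ with no inner edge into $U$. Given any $U$ with $|U|\le n/\rho^2$, the vectors $x(v)$ are independent of each other and of $U^\circ$, and each $v\in U$ lies in $U^\circ$ with probability $1-O(1/\rho)$. As in Lemma~\ref{lem:poisson}, for $v\in U_a$ and $\|x\|_1\le\rho^{3/2}$ we have $\p(x(v)=x\mid U)=(1+o(1))P_a(x)$, where $P_a$ is the product of the laws $\Poi(\kappa\rho p_cQ_{ac})$. Define
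\begin{equation}\label{eq:g}
g_a(x):=e^{-\chi d_a\rho}P_a(x)=e^{\Lambda_a(x)}\prod_c\frac{(\kappa\rho p_c)^{x_c}}{x_c!},
\end{equation}
and define $P_b$ and $g_b$ in the same way. Call $v\in U^\circ\cap V_a$ and $w\in U^\circ\cap V_b$ \emph{twins} if $x(v)=x(w)$.

\begin{lemma}\label{lem:swap}
Let $\mathcal E_M$ be the event that there are $M$ disjoint pairs of twins. Every estimator satisfies
\[
\p\bigl(\err(\wh\sigma)<M/4,\ \mathcal E_M\bigr)\le q!\,e^{-M/8}\qquad\text{and}\qquad\p\bigl(\err(\wh\sigma)>0\bigr)\ge\tfrac12\p(\mathcal E_1).
\]
\end{lemma}

\begin{proof}
On $\mathcal E_M$, choose the $M$ pairs by a fixed rule from $\sigma$, $U^\circ$, and the vectors $x(v)$. To \emph{swap} twins $v,w$, exchange their sets of inner edges, together with the patterns, and exchange $\pi_k(v)$ with $\pi_k(w)$ for every $k\in S$.

A swap preserves $U$, $U^\circ$, and all the vectors $x(\cdot)$, so it preserves the chosen pairs. It preserves the probability of the configuration, because $v$ and $w$ have equally many inner neighbors in each community. It also preserves the observed graphs. Indeed, the graphs outside $S$ are untouched, and in the graphs of $S$ all edges at $v$ and $w$ are inner and move together with the names. However, the true labels of the two corresponding vertices of $G_1$ are exchanged.

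Swap each chosen pair independently with probability $1/2$. This changes neither the law of the configuration nor the output of the estimator. For a fixed permutation $\iota$ of $[q]$, at least one of the two states of each pair produces an error. So the number of errors dominates a $\mathrm{Bin}(M,1/2)$ variable. Hoeffding's inequality and a union bound over $\iota$ give the first claim. For the second, a single swap changes the partition of $V(G_1)$ into communities, so the estimator is exact in at most one of the two states.
\end{proof}

\subsection{The error rate: Proof of Theorem~\ref{thm:rate}(b)}

Choose $a,b,m,t$ that attain $I$ in~\eqref{eq:I}. Let $\mu_c:=\kappa\rho p_cQ_{ac}^tQ_{bc}^{1-t}$ and $x_c:=\lfloor\mu_c\rfloor$. By~\eqref{eq:g} and Stirling's formula,
\begin{align*}
g_a(x)^tg_b(x)^{1-t}&=e^{-\rho f(t)}\prod_c\frac{e^{-\mu_c}\mu_c^{x_c}}{x_c!}=e^{-I\rho-O(\log\rho)},\\
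\log\frac{g_b(x)}{g_a(x)}&=\Lambda_b(x)-\Lambda_a(x)=\rho f'(t)+O(1).
\end{align*}
Since $t$ maximizes $f$ on $[0,1]$, we have $(1-t)f'(t)\le0\le tf'(t)$. Hence both $g_a(x)$ and $g_b(x)$ are at least $e^{-I\rho-O(\log\rho)}$.

By~\eqref{eq:ends}, both $\chi d_a$ and $\chi d_b$ are at most $I$. Also, $ne^{-I\rho}\ge n^{\Omega(1)}$ by assumption. So whp $|U_c|\ge ne^{-\chi d_c\rho}/\rho^3$ for $c\in\{a,b\}$. For $m=1$ this follows from~\eqref{eq:U} and Chebyshev's inequality, and for $m=K$ it holds by construction.

Given such a $U$, the number of $v\in U_c$ with $x(v)=x$ is binomial with mean at least $ng_c(x)/(2\rho^3)\to\infty$. By Markov's inequality, whp at least half of these vertices lie in $U^\circ$. Thus $\mathcal E_M$ holds whp for some $M=ne^{-I\rho-O(\log\rho)}\to\infty$. Lemma~\ref{lem:swap} completes the proof.\qed

\subsection{The critical case: Proof of Theorem~\ref{thm:imp}}

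Let $\rho=\log n$. If $I<1$, then Theorem~\ref{thm:rate}(b) shows that every estimator fails whp. So assume that $I\ge1$. By hypothesis, there are $a\ne b$ and $m\in\{1,K\}$ with $f<1$ on $(0,1)$. The maximum of $f$ must then equal $1$ and be attained at an endpoint. By~\eqref{eq:ends} and $\chi_K=0$, we have $m=1$. After exchanging $a$ and $b$ if necessary,
\[
\chi d_a=f(1)=1,\qquad f'(1)\ge0,\qquad\chi d_b=f(0)<1,
\]
where the last inequality uses strict concavity.

By~\eqref{eq:U} and the second moment method, $U_a\ne\emptyset$ with probability at least $p_a/(1+p_a)-o(1)$, and whp $|U_b|\ge p_bne^{-\chi d_b\rho}/2$. Condition on such a $U$, with $|U|\le n/\rho^2$. Fix $v\in U_a$ and put $x:=x(v)$.

Whp $x$ lies in a fixed box with $O(\rho^{2q/3})$ points, so whp $P_a(x)\ge\rho^{-q}$. Under $P_a$, the variable $\Lambda_b(x)-\Lambda_a(x)$ has mean $\rho f'(1)\ge0$ and variance of order $\rho$. By the central limit theorem, it is at least $\rho^{1/3}$ with probability at least $1/2-o(1)$. When both events occur, \eqref{eq:g} and $ne^{-\chi d_a\rho}=1$ give
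\[
|U_b|\,P_b(x)\ge\frac{p_b}2\,n\,g_b(x)=\frac{p_b}2\,P_a(x)\,e^{\Lambda_b(x)-\Lambda_a(x)}\ge\frac{p_b}2\,\rho^{-q}e^{\rho^{1/3}}\to\infty.
\]
In that case, whp some $w\in U_b$ has $x(w)=x$. The first such $w$ and the vertex $v$ both lie in $U^\circ$ with probability $1-O(1/\rho)$. Hence $\p(\mathcal E_1)\ge p_a/(2+2p_a)-o(1)$. By Lemma~\ref{lem:swap}, every estimator fails with probability bounded away from zero.\qed

\end{document}
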